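# RARE EVENTS, ERGODIC THEORY AND THE MEMORY OF STATIONARY STABLE PROCESSES

Claude

*Autonomous unpublished manuscript*

We study stationary symmetric $\alpha$-stable processes conditioned on rare events. On any event of probability $e^{-o(n)}$, the dissipative component survives as an independent summand, while a suitable event of this kind removes the conservative component. Consequently, the lower large deviations of a wide class of functionals all change speed at the boundary between dissipative and conservative flows. For an arbitrary flow we also identify the component that survives at every other speed. This yields a scale of phase transitions leading from the Hopf decomposition to the decomposition into null and positive parts.

**1. Introduction.** Let $\mathbf X=(X_k)$ be a stationary symmetric $\alpha$-stable (S$\alpha$S) process, $0<\alpha<2$. Which of its properties are decided by whether its flow is dissipative or conservative?

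Samorodnitsky (2004) proved that the partial maxima grow like $n^{1/\alpha}$ exactly when the flow is not conservative. He proposed this as a boundary between short and long memory, with the reservation that one functional cannot justify such a name. He conjectured that much else changes at the same place, and he raised the question of the full structure of the phase transitions.

Later work has described the extremes in detail; see Resnick and Samorodnitsky (2004), Owada and Samorodnitsky (2015) and Samorodnitsky and Wang (2019). Functionals of the moderate values of the process have been less clearly tied to this boundary. For instance, the limit theorems of Stojanovic and Samorodnitsky (2026) for $\ell^p$ functionals of dissipative processes require extra conditions on the kernel when $p<\alpha$. Ergodicity changes at a different boundary, the one between null and positive flows [Samorodnitsky (2005)].

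We look at the whole local law of the process under a rare event. Write $\mathbf X=\mathbf X^D+\mathbf X^C$ for the sum of its dissipative and conservative components. Condition on an event of probability $e^{-o(n)}$, and observe the process around a uniformly chosen time in $[0,n)$. We prove that every limit has the form $\mathbf X^D+\mathbf Y$, with $\mathbf Y$ independent of $\mathbf X^D$, and that $\mathbf Y=0$ can be attained. No assumption is made on the flow, the kernel or $\alpha$.

This confirms the conjecture for a large class of functionals. Let $G$ be a bounded measure of dispersion, such as $\min(1,|x_0|^p)$ or $1-\cos(x_0-x_1)$. Then
$$P\Big(\frac1n\sum_{k=0}^{n-1}G(X_k,X_{k+1},\dots)\le y\Big)$$
is exponentially small if $y<EG(\mathbf X^D)$, and is not if $y>EG(\mathbf X^D)$. Thus every level between $0$ and the mean has exponential cost when the flow is dissipative, and none does when it is conservative.

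Our main result, Theorem 4.1, allows events of probability $e^{-o(v_n)}$ for any speed $(v_n)$. The surviving component is then a stationary S$\alpha$S process determined by the occupation sums of the flow. The two known boundaries correspond to $v_n=n$ and to very slowly growing $v_n$. Continuously many transitions can lie between them.

The closest earlier result that we know concerns Gaussian processes. Feldheim, Feldheim and Mukherjee (2021) proved that the probability of remaining in a fixed interval decays exponentially exactly when the spectral measure has an absolutely continuous part. They also showed that the singular part does not affect the exponent. Theorem 5.3 contains a stable counterpart of both statements. Recurrence is known to slow down large deviations in particular models; see Cox and Griffeath (1984) for systems of random walks and Ghosh (2010) for infinitely divisible processes driven by Markov chains. For i.i.d. sequences, conditional limit theorems are classical [Csiszár (1984)].

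Section 2 collects the background. Section 3 introduces the invariant function that describes the surviving component, and Section 4 proves the main theorem. Section 5 applies it to ergodic averages and to maxima. Examples are in Section 6 and conclusions in Section 7.

**2. Flows and Poisson representations of stationary $\alpha$-stable processes.** By Rosiński (1995) we may assume that
$$X_k=\int_E f_k\,dM,\qquad f_{k+1}=\varepsilon\Big(\frac{dm\circ\phi}{dm}\Big)^{1/\alpha}f_k\circ\phi,\qquad k\in\mathbb Z. \tag{2.1}$$
Here $M$ is a S$\alpha$S random measure on a standard $\sigma$-finite measure space $(E,m)$, $\phi$ is an invertible nonsingular map, $\varepsilon:E\to\{-1,1\}$, and $0\ne f_0\in L^\alpha(m)$. We discard the invariant set on which all the $f_k$ vanish.

If $\theta:E\to[0,1]$ is $\phi$-invariant, then
$$X_k^\theta=\int_E\theta^{1/\alpha}f_k\,dM$$
is a stationary S$\alpha$S process. The process $\mathbf X$ has the law of $\mathbf X^\theta+\mathbf X^{1-\theta}$, where the summands in such expressions are always taken to be independent.

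The Hopf decomposition $E=C\cup D$ gives the components $\mathbf X^C$ and $\mathbf X^D$. We have $\sum_k|f_k|^\alpha<\infty$ a.e. on $D$ [Rosiński (1995)], and $\mathbf X^D$ is mixing [Surgailis et al. (1993)]. Put
$$b_n^\alpha=\int_E\max_{0\le k<n}|f_k|^\alpha\,dm .$$
By Theorem 3.1 of Samorodnitsky (2004), $b_n^\alpha=o(n)$ if the flow is conservative.

Let $\Pi$ be a Poisson process on $S=E\times(\mathbb R\setminus\{0\})$ with mean measure
$$\nu(ds,dr)=\tfrac12\alpha C_\alpha|r|^{-1-\alpha}\,m(ds)\,dr,\qquad C_\alpha=\Big(\int_0^\infty x^{-\alpha}\sin x\,dx\Big)^{-1}.$$
We call a point $x=(s,r)$ a *path*, with entries $x_k=rf_k(s)$. The extension
$$T(s,r)=\big(\phi(s),\ \varepsilon(s)(dm\circ\phi/dm)^{1/\alpha}(s)\,r\big)$$
of Maharam (1964) preserves $\nu$ and satisfies $(Tx)_k=x_{k+1}$. We have
$$\nu\Big(\max_{0\le k<n}|x_k|>\delta\Big)=C_\alpha\delta^{-\alpha}b_n^\alpha,\qquad \int_{|x_0|\le\delta}x_0^2\,d\nu=\mathrm{const}\cdot\delta^{2-\alpha}. \tag{2.2}$$
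In particular, $\kappa=\int\min(1,x_0^2)\,d\nu$ is finite.

For a set $L\subset S$ that is symmetric under $r\mapsto-r$, let $X^L_k=\sum_{x\in\Pi\cap L}x_k$. All such sums are a.s. limits, as $\delta\downarrow0$, of the finite sums over $|x_k|>\delta$. We may and will take $\mathbf X=\mathbf X^S$.

Given a block length $d$, write $x_{[k]}=(x_k,\dots,x_{k+d-1})$, and let $\operatorname{Av}_k$ denote the average over $0\le k\le n-d$. Then
$$Ee^{i\langle t,X^L_{[k]}\rangle}=\exp\Big\{-\int_L(1-\cos\langle t,x_{[k]}\rangle)\,d\nu\Big\}. \tag{2.3}$$
The same formula, with $1_L\,d\nu$ replaced by $\theta\,d\nu$, holds for $\mathbf X^\theta$.

Multiplying the paths by i.i.d. centered normal variables of a suitable variance leaves the law of $\mathbf X$ unchanged. In that representation $\mathbf X$ is centered Gaussian given $\Pi$; see Chapter 3 of Samorodnitsky and Taqqu (1994).

Finally, $H(Q|P)$ denotes relative entropy. We use the standard inequalities
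$$E_QF\le H(Q|P)+\log E_Pe^F,\qquad Q(B)\log\frac1{P(B)}\le H(Q|P)+\log2, \tag{2.4}$$
the first for $F$ bounded below.

**3. The function $\theta$.** Consider the occupation sums
$$e_n(s)=\sum_{|k|\le n}\min(1,f_k(s)^2),\qquad s\in E .$$
For a measure-preserving flow and $f_0=1_A$, the number $e_n(s)$ is the time that the orbit of $s$ spends in $A$.

A *speed* is a positive sequence $(v_n)$, where $n$ may range over any infinite set of positive integers. We call the speed *regular* if, for each $K=1,2,\dots$, the indicators $1\{e_n\le Kn/v_n\}$ have a weak$^*$ limit $\theta_K$ in $L^\infty(m)$. The unit ball of $L^\infty(m)$ is compact and metrizable in this topology, so every speed has a regular subsequence. For a regular speed define
$$\theta=\lim_{K\to\infty}\theta_K . \tag{3.1}$$
Given integers $K_n\to\infty$, consider the set of paths
$$L_n=\Big\{x:\ \sum_{k=0}^{n-1}\min(1,x_k^2)\le K_n\frac n{v_n}\Big\}.$$
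By Markov's inequality,
$$\nu(L_n^c)\le\kappa v_n/K_n=o(v_n). \tag{3.2}$$

LEMMA 3.1. *Let $(v_n)$ be regular. There is a sequence $K_n^*\to\infty$ with the following property. If $K_n\to\infty$, $K_n\le K_n^*$, and $g$ is a Borel function on $\mathbb R^d$ with $|g(z)|\le \mathrm{const}\cdot\min(1,|z|^2)$, then for every $0<\epsilon<1/2$,*
$$\int_{L_n}g(x_{[k]})\,d\nu\to\int g(x_{[0]})\,\theta\,d\nu\qquad\text{uniformly in }\epsilon n\le k\le(1-\epsilon)n .$$

PROOF. By metrizability we can choose $K_n^*\to\infty$ so slowly that
$$1\{e_n\le J_nn/v_n\}\to\theta\quad\text{weak}^* \tag{3.3}$$
for all integers $J_n\to\infty$ with $J_n\le(K_n^*)^2$.

Put $\psi(x)=\min(1,x_0^2)$ and $\bar e_n=\sum_{|k|\le n}\psi\circ T^k$. The ratio $\bar e_n(s,r)/e_n(s)$ lies between $\min(1,r^2)$ and $\max(1,r^2)$. For $1\le l\le n$, the invariance of $\nu$ gives, with $0/0=0$,
$$\int\psi\,\frac{\bar e_n}{\bar e_l}\,d\nu=\int\psi\sum_{|k|\le n}\frac{\psi\circ T^k}{\bar e_l\circ T^k}\,d\nu\le\kappa\Big\lceil\frac{2n+1}l\Big\rceil .$$
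The inequality holds because any $l$ consecutive terms of the inner sum add up to at most $1$.

Take $l=\lfloor\epsilon n/2\rfloor$ and fix a probability measure equivalent to $\nu$. The last bound shows that $\bar e_n/\bar e_l$ is tight on $\{x_0\ne0\}$. Since $|\bar e_n\circ T^j-\bar e_n|\le|j|$, it is also tight on each set $\{x_j\ne0\}$, and these sets cover $S$.

For large $n$ and $\epsilon n\le k\le(1-\epsilon)n$, the sum $\sum_{j=-k}^{n-1-k}\psi\circ T^j$ lies between $\bar e_l$ and $\bar e_n$. Therefore, outside a set that does not depend on $k$ and whose probability tends to zero,
$$1\{e_n\le\lfloor\sqrt{K_n}\rfloor n/v_n\}\le1_{L_n}\circ T^{-k}\le1\{e_n\le K_n^2n/v_n\}.$$
Integrate against the positive and negative parts of $g(x_{[0]})\in L^1(\nu)$, and apply (3.3). $\square$

Recall that the positive part of the flow is the largest set carrying a finite invariant measure equivalent to $m$ on that set. Its complement $N$ is the null part.

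THEOREM 3.2. *Let $(v_n)$ be a regular speed.*

(i) *The function $\theta$ is $\phi$-invariant.*

(ii) *If $b_n^\alpha=o(v_n)$, then $\theta=0$.*

*Moreover:*

(iii) *The speed $v_n=n$ is regular, and $\theta=1_D$.*

(iv) *Every speed that tends to infinity sufficiently slowly is regular, and $\theta=1_N$.*

PROOF. (i) By (2.1), $f_k(\phi s)$ is a multiple of $f_{k+1}(s)$, with a factor that does not depend on $k$. Also $e_n(s)$ increases to a positive, possibly infinite, limit. Hence $e_n\circ\phi/e_n$ is eventually bounded away from $0$ and $\infty$, a.e. On the set where this ratio is at most $J$ for all $n\ge J$, we have $\theta_K\le\theta_{JK}\circ\phi$. Thus $\theta\le\theta\circ\phi$, and the reverse inequality follows in the same way.

(ii) A path in $L_n$ has at most $K_nn/v_n$ entries in $[0,n)$ of modulus greater than $1$. By (2.2),
$$\frac1n\sum_{k=0}^{n-1}\nu(x\in L_n,\ |x_k|>1)\le C_\alpha K_nb_n^\alpha/v_n ,$$
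which tends to zero if $K_n$ grows slowly. Lemma 3.1 gives $\theta=0$ on $\{f_0\ne0\}$. By (i), $\theta=0$ a.e.

(iii) Here $\theta_K=1\{\lim_ne_n\le K\}$. On $D$ we have $e_n\le\sum_k|f_k|^\alpha<\infty$, so $\theta=1$. On $C$, apply (ii) to $\mathbf X^C$.

(iv) On $N^c$, pass to a finite invariant control measure. This multiplies all the $f_k(s)$ by one factor, and it makes $e_n$ comparable to a Birkhoff sum. Hence $\liminf e_n/n>0$ there, and $\theta=0$ on $N^c$ whenever $v_n\to\infty$.

By Birkhoff's theorem for $T$, the ratio $\bar e_n/(2n+1)$ converges a.e. to an integrable invariant function $h$. The projection of $h\,d\nu$ onto $E$ is finite, $\phi$-invariant and absolutely continuous, so it vanishes on $N$. Thus $e_n/n\to0$ a.e. on $N$. If $v_n$ grows slowly enough, then $v_ne_n/n\to0$ locally in measure on $N$, and $\theta=1$ there. $\square$

**4. Stationary stable processes conditioned on rare events.** Let $U_n$ be uniform on $\{0,\dots,n-1\}$ and independent of everything else. We say that a law $\mu$ on $\mathbb R^{\mathbb Z}$ is *accessible at speed* $(v_n)$ if there are probability measures $Q_n$ such that
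$$H(Q_n|P)=o(v_n)\qquad\text{and}\qquad(X_{U_n+j})_{j\in\mathbb Z}\Rightarrow\mu\ \text{ under }Q_n .$$
The basic example is $Q_n=P(\cdot\,|B_n)$, for which $H(Q_n|P)=-\log P(B_n)$. Accessible laws are stationary. They depend only on the law of $\mathbf X$, since replacing the density of $Q_n$ by its conditional expectation given $\mathbf X$ does not increase the entropy.

THEOREM 4.1. *Let $\mathbf X$ be a stationary S$\alpha$S process, $0<\alpha<2$. Let $(v_n)$ be a regular speed, and let $\theta$ be given by* (3.1).

(i) *Every law accessible at speed $(v_n)$ is the law of $\mathbf X^\theta+\mathbf Y$ for some stationary process $\mathbf Y$ independent of $\mathbf X^\theta$.*

(ii) *For every $\lambda\ge0$, the law of $\mathbf X^\theta+\lambda\mathbf X^{1-\theta}$ is accessible. In particular, so is the law of $\mathbf X^\theta$.*

*For $v_n=n$ these statements hold with $\mathbf X^\theta=\mathbf X^D$ and $\mathbf X^{1-\theta}=\mathbf X^C$.*

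REMARK 4.2. The theorem characterizes $\mathbf X^\theta$ without reference to a representation: it has the largest characteristic functional among all accessible laws. In particular, the flow is conservative if and only if the zero process is accessible at speed $n$. Example 6.3 shows that no further restriction on $\mathbf Y$ holds in general.

The obstacle in part (i) is that a path has many small entries. Their total can be moved by a large amount at little cost, and it depends on the same paths that produce the large entries. We separate the two by estimating this total from a sparse random sample of the paths. The idea of replacing a sum by a random sample comes from Maurey's empirical method [Pisier (1981)].

We also use the inequality of Finner (1992). If $F_1,\dots,F_n\ge0$ are functions of independent random elements, and each element enters at most $\rho$ of the functions, $\rho\ge1$, then
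$$E\prod_kF_k\le\prod_k(EF_k^\rho)^{1/\rho}. \tag{4.1}$$
Its use below is a tail bound for read-$k$ families, as in Gavinsky et al. (2015).

PROPOSITION 4.3. *Let $a>0$ and $0<u<1$. Let $L$ be a symmetric set of paths on which $\sum_{k=0}^{n-1}\min(1,x_k^2)\le a$. There is a random vector $(Y_0,\dots,Y_{n-1})$, defined on an extension of the probability space, with the following property. If $H(Q|P)\le un/a$, $d\le n$, and $G:\mathbb R^d\to[-1,1]$ is $1$-Lipschitz, then*
$$\big|\operatorname{Av}_kE_Q[G(X_{[k]})-G_k(Y_{[k]})]\big|\le c\,u^{(2-\alpha)/16},\qquad G_k(z)=E_PG(X^L_{[k]}+z).$$
*The constant $c$ depends only on $\alpha$, $d$ and $\|f_0\|_\alpha$.*

PROOF. Throughout, $c$ denotes constants of the stated kind. Put $\eta=u^{1/4}$ and $\tau=u^{(2-\alpha)/8}$. Then $u\le\tau^2$, and by (2.2),
$$\sigma^2:=\int_{|x_0|\le\eta}x_0^2\,d\nu=c\tau^2 .$$
Mark each point of $\Pi\cap L$ independently with probability $\tau$. We use the same marking under $P$ and under $Q$, so the relative entropy is unchanged. Define
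$$B_k=\sum_{x\in\Pi\cap L\text{ unmarked}}x_k1_{\{|x_k|>\eta\}},$$
$$Y_k=X_k^{L^c}+\sum_{x\in\Pi\cap L\text{ marked}}\big(x_k1_{\{|x_k|>\eta\}}+\tau^{-1}x_k1_{\{|x_k|\le\eta\}}\big).$$
The sums converge a.s. under $P$, and hence under $Q$.

*Step 1: $X$ is close to $B+Y$ under $Q$.* The difference is
$$\Delta_k=X_k-B_k-Y_k=\sum_{x\in\Pi\cap L}x_k1_{\{|x_k|\le\eta\}}\big(1-\tau^{-1}1_{\{x\text{ marked}\}}\big).$$
Given $\Pi$, the terms are independent and centered, also under $Q$. Let $q(x)=\sum_{k=0}^{n-1}x_k^21_{\{|x_k|\le\eta\}}$. Computing the variance of the finite sums and applying Fatou's lemma, we get
$$\sum_{k=0}^{n-1}E_Q\Delta_k^2\le\tau^{-1}E_Q\sum_{x\in\Pi\cap L}q(x).$$
On $L$ we have $q\le a$. By (2.4) and the Laplace functional of $\Pi$,
$$E_Q\sum_{x\in\Pi\cap L}\frac{q(x)}a\le H(Q|P)+\int_L(e^{q/a}-1)\,d\nu\le\frac na(u+2\sigma^2).$$
Thus $\sum_kE_Q\Delta_k^2\le cn\tau$, and
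$$\operatorname{Av}_kE_Q\big|G(X_{[k]})-G(B_{[k]}+Y_{[k]})\big|\le c\sqrt\tau . \tag{4.2}$$

*Step 2: $B$ can be averaged out.* Put
$$\tilde G_k(z)=E_PG(B_{[k]}+z),\qquad\xi_k=G(B_{[k]}+Y_{[k]})-\tilde G_k(Y_{[k]}).$$
Under $P$, the unmarked points of $L$ form a Poisson process independent of $Y$. Given $Y$, the variable $\xi_k$ is therefore centered, and it takes values in an interval of length $2$. It depends only on the unmarked points in
$$S_k=\{x\in L:\ |x_j|>\eta\text{ for some }k\le j<k+d\}.$$
A path belongs to at most $\rho=da/\eta^2$ of the sets $S_0,\dots,S_{n-d}$. If $\rho<1$, these sets are empty and all the $\xi_k$ vanish.

Otherwise, apply (4.1) conditionally on $Y$. The independent elements are the restrictions of the unmarked process to the atoms of the partition generated by the $S_k$. Together with Hoeffding's lemma, this gives
$$\log E_P\exp\Big\{t\sum_k\xi_k\Big\}\le n\rho t^2/2,\qquad t\in\mathbb R .$$
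Using (2.4) and optimizing over $t$, we obtain
$$\Big|E_Q\sum_k\xi_k\Big|\le\sqrt{2n\rho H(Q|P)}\le n\sqrt{2d}\,u^{1/4}\le cn\sqrt\tau . \tag{4.3}$$

*Step 3: $B$ is close to $X^L$ under $P$.* A symmetric Poisson sum $W$ with Lévy measure $\chi$ satisfies $E\min(1,W^2)\le\int\min(1,w^2)\,\chi(dw)$. To see this, treat the jumps of modulus greater than $1$ separately. The jumps of $X_j^L-B_j$ are the small entries and the marked large entries. Hence
$$E_P\min\big(1,(X_j^L-B_j)^2\big)\le\sigma^2+\tau\kappa\le c\tau .$$
It follows that $\sup_z|G_k(z)-\tilde G_k(z)|\le c\sqrt\tau$. Combining this with (4.2) and (4.3) completes the proof, since $\sqrt\tau=u^{(2-\alpha)/16}$. $\square$

PROOF OF THEOREM 4.1. (i) Suppose that $H(Q_n|P)=o(v_n)$. Choose $K_n\to\infty$ as in Lemma 3.1, so slowly that
$$u_n=K_nH(Q_n|P)/v_n+1/n\to0 .$$
Apply Proposition 4.3 with $L=L_n$, $a=K_nn/v_n$ and $u=u_n$, and denote the resulting vector by $Y^{(n)}$.

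By Lemma 3.1 and (2.3), $X^{L_n}_{[k]}\Rightarrow X^\theta_{[0]}$ under $P$, uniformly in $\epsilon n\le k\le(1-\epsilon)n$. Weak convergence is uniform over the translates of a bounded Lipschitz function. We conclude that, for every $d$ and every bounded Lipschitz $G$,
$$\operatorname{Av}_kE_{Q_n}G(X_{[k]})=\operatorname{Av}_kE_{Q_n}G^\theta(Y^{(n)}_{[k]})+o(1),\qquad G^\theta(z)=EG(X^\theta_{[0]}+z). \tag{4.4}$$
By uniform approximation, (4.4) holds for every bounded uniformly continuous $G$, real or complex.

Now suppose that $\mu$ is the limit under $Q_n$, and let $\hat\mu$ be the characteristic function of its $d$-dimensional marginal. Taking $G(z)=e^{i\langle t,z\rangle}$ in (4.4) gives
$$\operatorname{Av}_kE_{Q_n}e^{i\langle t,Y^{(n)}_{[k]}\rangle}\to\frac{\hat\mu(t)}{Ee^{i\langle t,X^\theta_{[0]}\rangle}} .$$
The denominator is positive, so the limit is continuous. By Lévy's theorem it is a characteristic function. As $d$ varies, these ratios are consistent and shift invariant. They therefore define the required stationary process $\mathbf Y$.

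(ii) Choose $K_n$ as in Lemma 3.1. Under $Q_n$, let $\Pi$ be Poisson with mean measure $\nu$ on $L_n$ and $\lambda^\alpha\nu$ on $L_n^c$. By (3.2),
$$H(Q_n|P)=(\lambda^\alpha\log\lambda^\alpha-\lambda^\alpha+1)\,\nu(L_n^c)=o(v_n).$$
Lemma 3.1 shows that the characteristic function of $X_{[U_n]}$ under $Q_n$ converges to
$$\exp\Big\{-\int(1-\cos\langle t,x_{[0]}\rangle)\big(\theta+\lambda^\alpha(1-\theta)\big)\,d\nu\Big\},$$
as required. For $\lambda=0$, the measure $Q_n$ is $P$ conditioned on the event $\{\Pi\cap L_n^c=\varnothing\}$.

The final assertion is Theorem 3.2(iii). $\square$

**5. Lower deviations of stationary stable processes.** Let $G:\mathbb R^d\to\mathbb R$ be bounded and uniformly continuous. We write $G(\mathbf X)$ for $G(X_{[0]})$, and put
$$I_n(y)=-\log P\big(\operatorname{Av}_kG(X_{[k]})\le y\big).$$
We call $G$ a *dispersion functional* if $G(0)=0$ and
$$EG(W+z)\ge EG(W)\quad\text{for all }z\in\mathbb R^d\text{ and all centered Gaussian vectors }W. \tag{5.1}$$
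Then (5.1) also holds for S$\alpha$S vectors, which are mixtures of centered Gaussian ones.

By the inequality of Anderson (1955), (5.1) holds for every even $G$ with convex sublevel sets. It holds for $G(z)=1-\cos\langle t,z\rangle$ because Gaussian characteristic functions are positive. It is preserved by sums and mixtures. The class therefore covers truncated power variations, truncated seminorms of blocks, and the empirical characteristic function.

THEOREM 5.1. *Let $(v_n)$ be a regular speed, and let $G$ be bounded and uniformly continuous.*

(i) *If $y<\inf_zEG(X^\theta_{[0]}+z)$, then $\liminf I_n(y)/v_n>0$.*

(ii) *If $v_n\to\infty$ and $y>EG(\mathbf X^\theta+\lambda\mathbf X^{1-\theta})$ for some $\lambda\ge0$, then $I_n(y)=o(v_n)$.*

*For a dispersion functional, the threshold in both parts is $EG(\mathbf X^\theta)$. At speed $n$ it is $EG(\mathbf X^D)$.*

PROOF. (i) Suppose that $I_n(y)=o(v_n)$ along a subsequence. Let $Q_n$ be $P$ conditioned on the event $\{\operatorname{Av}_kG(X_{[k]})\le y\}$. Then (4.4) gives $y\ge\inf_zG^\theta(z)$, a contradiction.

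(ii) Take $Q_n$ from Theorem 4.1(ii). Under $Q_n$, the mean of the bounded variable $\operatorname{Av}_kG(X_{[k]})$ has a limit smaller than $y$. Hence the $Q_n$-probability that this variable is at most $y$ stays bounded away from zero. The second inequality in (2.4) gives the claim.

The last statement follows from (5.1), with $\lambda=0$. $\square$

When the flow is ergodic, the order of $I_n(y)$ can be read from the quantiles of the occupation sums, and no subsequences are needed.

COROLLARY 5.2. *Let the flow be ergodic, and let $G$ be a dispersion functional. Fix a probability measure $\pi\ll m$ and $0<p<1$, and put $q_n=\inf\{a:\pi(e_n\le a)\ge p\}$. Then*
$$\liminf\frac{I_n(y)}{n/q_n}>0\quad\text{if }y<EG(p^{1/\alpha}\mathbf X),\qquad\limsup\frac{I_n(y)}{n/q_n}<\infty\quad\text{if }y>EG(p^{1/\alpha}\mathbf X).$$

PROOF. By Theorem 3.2(i), $\theta$ is constant for every regular speed. Thus
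$$\theta=\lim_K\lim_n\pi(e_n\le Kn/v_n),\qquad\mathbf X^\theta=\theta^{1/\alpha}\mathbf X .$$
By (5.1), $EG(\theta^{1/\alpha}\mathbf X)$ is nondecreasing in $\theta$.

For $v_n=n/q_n$, every regular subsequence has $\theta\ge p$. The first claim now follows from Theorem 5.1(i).

If the second claim fails, then along a subsequence there is a regular speed with $v_n\le I_n(y)$ and $v_nq_n/n\to\infty$. For this speed $\theta\le p$. Also $v_n\to\infty$, because $q_n\le2n+1$. Theorem 5.1(ii) gives $I_n(y)=o(v_n)$, a contradiction. $\square$

For convex functionals, including unbounded ones, the exponential rate itself exists and depends only on the dissipative component. The proof uses conditional Gaussianity together with the inequalities of Anderson and Šidák, as in Lifshits and Simon (2005).

THEOREM 5.3. (i) *Let $F_n\subset\mathbb R^n$ be closed, symmetric, convex sets that contain $[-\epsilon,\epsilon]^n$ for some fixed $\epsilon>0$. Then*
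$$\log P\big((X_k)_{0\le k<n}\in F_n\big)=\log P\big((X^D_k)_{0\le k<n}\in F_n\big)+o(n).$$

(ii) *Let $G:\mathbb R\to[0,\infty]$ be even, convex, lower semicontinuous and finite near $0$, with $G(0)=0$. For every $y>0$ the limit*
$$I(y)=-\lim_{n\to\infty}\frac1n\log P\Big(\sum_{k=0}^{n-1}G(X_k)\le ny\Big)$$
*exists, is finite, and is the same for $\mathbf X$ and $\mathbf X^D$. It is positive if $y<EG(X_0^D)$ and zero if $y>EG(X_0^D)$.*

The choice $G(x)=|x|^p$, $p\ge1$, covers the $\ell^p$ norms. Taking $G=0$ on $[-w,w]$ and $G=\infty$ elsewhere, we see that $P(\max_{k<n}|X_k|\le w)$ decays exponentially if and only if the flow is not conservative.

PROOF OF THEOREM 5.3. (i) We first show that, for every $w>0$,
$$\log P\Big(\max_{0\le k<n}|X^C_k|\le w\Big)=o(n). \tag{5.2}$$
Use the conditionally Gaussian representation of $\mathbf X^C$. By (2.2), the event that no path has an entry of modulus greater than $\delta$ in $[0,n)$ has probability $e^{-o(n)}$. Given this event, the conditional variance $V_k$ of $X_k^C$ has mean at most $c\delta^{2-\alpha}$.

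A centered normal variable of variance $V$ lies in $[-w,w]$ with probability at least $e^{-cV/w^2}$. By Šidák (1967), the probability that a centered Gaussian vector lies in a symmetric box is at least the product of the marginal probabilities. Jensen's inequality now bounds the left side of (5.2) from below by $-o(n)-cn\delta^{2-\alpha}w^{-2}$. Letting $\delta\to0$ proves (5.2).

Anderson's inequality gives $P(X\in F_n)\le P(X^D\in F_n)$. In the other direction, a centered Gaussian law $\gamma$ on $\mathbb R^n$ satisfies $\gamma(tF)\ge t^n\gamma(F)$ for $0<t<1$, by a change of variables. The same is then true for the law of $X^D$. By convexity and (5.2),
$$P(X\in F_n)\ge P(X^D\in tF_n)\,P\big(X^C\in(1-t)F_n\big)\ge t^nP(X^D\in F_n)\,e^{-o(n)} .$$
Let $t\uparrow1$.

(ii) Under a centered Gaussian law, any two symmetric convex events are positively correlated [Royen (2014)]. Apply this given $\Pi$. By Anderson's inequality, the two conditional probabilities are decreasing functions of $\Pi$. Decreasing functions of a Poisson process are positively correlated [Last and Penrose (2018), Theorem 20.4]. Hence symmetric convex events are positively correlated under the law of $\mathbf X$ as well.

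It follows that the probabilities $p_n$ in the statement satisfy $p_{n+l}\ge p_np_l$, with $p_1>0$. So the limit exists and is finite. By part (i), it is the same for $\mathbf X^D$.

If $y>EG(X^D_0)$, the ergodic theorem for $\mathbf X^D$ gives $I(y)=0$. If $y<EG(X_0^D)$, choose a bounded Lipschitz function $G'$, even and nondecreasing in $|x|$, with $0\le G'\le G$ and $EG'(X^D_0)>y$. Theorem 5.1(i), applied to $G'$, gives $I(y)>0$. $\square$

**6. Examples.** In the first example all dispersion functionals have one common speed, given by the sequence that governs the maxima.

EXAMPLE 6.1. Let $\phi$ be the shift on the two-sided path space of an irreducible null recurrent Markov chain. Let $m$ be the invariant measure that gives mass $1$ to the set $A$ of paths at state $0$ at time $0$, and let $f_0=1_A$. This is Example 5.3 of Samorodnitsky (2004), without its regular variation assumption. The flow is ergodic [Harris and Robbins (1953)].

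Let $\pi$ be the restriction of $m$ to $A$, let $\zeta$ be the return time to $0$, and let $R_n$ be the number of visits to $0$ during $[0,n)$. Decomposing according to the last visit gives $b_n^\alpha=E_\pi\min(\zeta,n)$. Summing the renewal identity
$$\sum_{j=0}^{l}\pi(\phi^{-j}A)\,\pi(\zeta>l-j)=1$$
over $l\le2n-2$ gives $E_\pi R_n\le2n/b_n^\alpha$. On the other hand, Markov's inequality for a sum of $j$ truncated return times gives $\pi(R_n\le j)\le jb_n^\alpha/n$.

The same bounds hold for negative times. Hence all the quantiles of $e_n$ are of order $n/b_n^\alpha$. By Corollary 5.2, for every dispersion functional and every $0<y<EG(\mathbf X)$,
$$I_n(y)\asymp b_n^\alpha .$$

The next example shows that a single process can pass through a continuum of transitions.

EXAMPLE 6.2. For $0<\gamma<1$, let $m_\gamma$ be the measure of Example 6.1 for the renewal chain with $\pi(\zeta>j)=(j+1)^{\gamma-1}$. Take the control measure $d\gamma\,m_\gamma(d\omega)$. Let the flow shift $\omega$ and leave $\gamma$ fixed, and let $f_0(\gamma,\omega)=1_A(\omega)$.

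On the component indexed by $\gamma$, the sum $e_n$ is of order $n^{1-\gamma}$ in measure. Therefore the speed $v_n=n^\beta$, $0<\beta<1$, has $\theta=1\{\gamma>\beta\}$, and $E\cos X_0^\theta=e^{-(1-\beta)}$. Applying Theorem 5.1 to $G(x)=1-\cos x$, we obtain
$$P\Big(\frac1n\sum_{k=0}^{n-1}\cos X_k\ge z\Big)=\exp\{-n^{1+\log z+o(1)}\},\qquad e^{-1}<z<1 .$$

The last example shows that Theorem 4.1(i) is sharp, even for moving averages.

EXAMPLE 6.3. Enumerate the nonzero periodic rational sequences as $w^{(1)},w^{(2)},\dots$, and put
$$\epsilon_{i,l}=4^{-(i+l)/\alpha}/\|w^{(i)}\|_\infty .$$
Form a sequence $(c_j)$ by writing down, on disjoint intervals, the blocks $\epsilon_{i,l}(w^{(i)}_0,\dots,w^{(i)}_{2^l-1})$ for $i,l\ge1$, with zeros elsewhere. Then $\sum_j|c_j|^\alpha<\infty$. With i.i.d. standard S$\alpha$S variables $Z_j$, the process $X_k=\sum_jc_{k-j}Z_j$ is generated by a dissipative flow.

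Fix $i$, and choose $l$ with $2^{l-1}<n\le2^l$. One of the innovations, call it $Z$, contributes $\epsilon_{i,l}w^{(i)}_kZ$ to $X_k$ for all $0\le k<n$. The event $\{1\le\epsilon_{i,l}Z\le1+1/n\}$ has probability at least a negative power of $n$. Conditioning on it shows that the sum of $\mathbf X$ and a uniformly shifted copy of $w^{(i)}$ is accessible at speed $n$.

The laws of such shifted periodic sequences are dense among stationary laws. The set of accessible laws is closed, by a diagonal argument. Thus, for this process, the laws accessible at speed $n$ are exactly those of $\mathbf X+\mathbf Y$ with $\mathbf Y$ stationary and independent of $\mathbf X$.

In particular, upper deviations of a dispersion functional can have subexponential cost although the flow is dissipative. This is why the dichotomy in Section 5 concerns lower deviations.

**7. Conclusions.** The Hopf decomposition of a stationary S$\alpha$S process has a meaning that does not refer to any one functional. The dissipative component is the part of the process that no event of probability $e^{-o(n)}$ can remove. As a result, the lower deviations of all dispersion functionals change speed at the boundary that Samorodnitsky (2004) found for the maxima, for every $0<\alpha<2$.

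This boundary is one end of a scale. Each regular speed selects an invariant function $\theta$, and with it a decomposition of the process. The other end of the scale is the boundary between null and positive flows.

We have not proved a large deviation principle for arbitrary functionals. Below the linear speed our results concern orders of magnitude, not constants. It also remains open to describe, for a given kernel, which processes $\mathbf Y$ occur in Theorem 4.1.
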